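\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\title{The largest high-order components of subcritical random hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below the phase transition, the largest components of a random graph are trees whose order is known very precisely. Cooley, Fang, Del Giudice and Kang stated an analogue for the $j$-connected components of the random $k$-uniform hypergraph $\cH^k(n,p)$: when $p$ is $1-\eps$ times the critical probability, the largest components are hypertrees, and their sizes are given by an explicit formula.

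We give a short, elementary proof of this statement. It compares one upper bound, for all components, with one lower bound, for hypertrees. It needs no generating functions and no enumeration of components with cycles. We also show that the original hypotheses admit parameters for which the statement is false. Our proof covers every case in which it is true: if $\eps^3n^j\to\infty$ and $\eps$ is bounded away from $1$, the statement holds exactly when $\eps^2n/\log n\to\infty$, and we settle the case $\eps\to1$ as well.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The component structure of the random graph $\mathcal G(n,p)$ changes abruptly near $p=1/n$, as Erd\H{o}s and R\'enyi~\cite{ER} discovered. Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc} described the approach to this point from below. If $p=(1-\eps)/n$ with $\eps\to0$ and $\eps^3n\to\infty$, then \emph{with high probability} (\emph{whp}, meaning with probability $1-o(1)$ as $n\to\infty$) the largest components are trees with about $2\eps^{-2}\log(\eps^3n)$ vertices. This paper concerns the corresponding result for high-order connectedness in hypergraphs.

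Fix integers $1\le j<k$, and call a set of $\ell$ vertices an \emph{$\ell$-set}. In the random hypergraph $\cH=\cH^k(n,p)$, the $k$-sets of $[n]=\{1,\dots,n\}$ are edges independently with probability $p$. The \emph{incidence graph} of a $k$-uniform hypergraph is the bipartite graph that joins each edge to the $j$-sets it contains. Its components are the \emph{$j$-components} of the hypergraph, which we simply call \emph{components}. The \emph{size} of a component is its number of hypergraph edges, and we identify a component of positive size with its set of edges. Put
\[
c=\binom kj-1,\qquad N=\binom nj,\qquad D=\binom{n-j}{k-j}.
\]
A family of $s$ edges is a \emph{hypertree} if these edges and their $j$-subsets form a tree in the incidence graph. Equivalently, the family is connected and covers exactly $cs+1$ many $j$-sets. We write $\cL_i$ for the $i$-th largest component by size, with ties broken by any fixed rule, and $L_i$ for its size.

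The critical probability is $1/(cD)$. Given $\eps=\eps(n)\in(0,1)$, we always let
\[
p=\frac{1-\eps}{cD},\qquad \delta=-\eps-\log(1-\eps)\ge\frac{\eps^2}2,\qquad \lambda=\eps^3N .
\]
With $O_p(1)$ denoting a term that is bounded in probability, consider the following statement.
\begin{itemize}
\item[(S)] For each fixed $m$, whp $\cL_1,\dots,\cL_m$ are hypertrees, and for $1\le i\le m$,
\[
L_i=\delta^{-1}\Big(\log\lambda-\frac52\log\log\lambda+O_p(1)\Big).
\]
\end{itemize}
The main theorem of Cooley, Fang, Del Giudice and Kang~\cite[Theorem~1.3]{CFDK} asserts\footnote{All our remarks on~\cite{CFDK} refer to the arXiv version of October 2018.} that (S) holds whenever
\begin{equation}\label{eq:old}
\eps^4n^j\to\infty\qquad\text{and}\qquad \eps^2n^{k-j}/\log n\to\infty .
\end{equation}
Our aim is to give a simple proof of (S).

\subsection{Main result}

The assertion of~\cite{CFDK} cannot be proved exactly as it stands, because (S) is false in part of the range~\eqref{eq:old}. We prove (S) in all of the remaining range. Note that \eqref{eq:old} implies $\lambda\to\infty$.

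\begin{thm}\label{thm:main}
Let $1\le j<k$ be fixed, and let $\eps=\eps(n)\in(0,1)$ satisfy $\lambda\to\infty$. Then \textup{(S)} holds if and only if both of the following hold:
\begin{itemize}
\item[\textup{(A)}] $\eps^2n/\log n\to\infty$;
\item[\textup{(B)}] there are integers $s_0=s_0(n)$ with $\delta s_0=\log\lambda-\frac52\log\log\lambda+O(1)$.
\end{itemize}
\end{thm}

Condition (B) merely asks that the formula in (S) can take an integer value. It is automatic when $\eps$ is bounded away from $1$, since $\delta$ is then bounded. It excludes degenerate choices such as $1-\eps=n^{-2j}$, for which whp $\cH$ has no edges.

For $j=1$, condition (A) follows from $\lambda\to\infty$, so we replace the hypothesis $\eps^4n\to\infty$ by the weaker $\eps^3n\to\infty$. For $j=k-1$, condition (A) is part of~\eqref{eq:old}. For $2\le j\le k-2$ it does not follow from~\eqref{eq:old}. For example,
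\[
k=5,\qquad j=3,\qquad \eps=n^{-2/3}
\]
satisfies \eqref{eq:old} but not (A), and so is a counterexample to~\cite[Theorem~1.3]{CFDK}. Informally, an edge here shares four vertices with another edge with probability $\Theta(1/n)$. A hypertree contains no such pair of edges, yet (S) predicts a component of size $\Theta(n^{4/3}\log n)$.

The discrepancy can be traced to~\cite[Lemma~5.1]{CFDK}, which counts \emph{wheels}, that is, cycles in the incidence graph. It bounds the number of possible wheels with two edges by $O(n^{2k-2j})$. For $j\le k-2$, however, each of the $\Theta(n^{2k-j-1})$ pairs of $k$-sets with $j+1$ common vertices gives such a wheel.

\subsection{Related work}

The phase transition for $j=1$ was studied by Schmidt-Pruzan and Shamir~\cite{SS}, Karo\'nski and {\L}uczak~\cite{KL}, and Bollob\'as and Riordan~\cite{BRmart}, among others. For general $j$, Cooley, Kang and Person~\cite{CKP} located the threshold, and Cooley, Kang and Koch~\cite{CKK,CKKshort} found the asymptotic order of the giant component just above it. Recently Dhara and T.~Kang~\cite{DK} determined the order of the largest subcritical component up to a constant factor, for constant $\eps$, in a model of random complexes that includes the case $j=k-1$.

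The closest work is~\cite{CFDK}, which contains the only earlier argument for (S) with general $j$ that we know of. We keep two standard steps that are also used there: dominating a search process by a branching process, and a second moment calculation. In addition, that paper uses generating functions built on the Lambert $W$-function, an enumeration of wheels, a three-case decomposition of trees with repeated labels, Laplace-type estimates, and a second branching process for components that are not hypertrees. Here all of these are replaced by the two short calculations of Sections~\ref{sec:upper} and~\ref{sec:lower}.

The idea that branching processes make it enough to count \emph{tree} components comes from work of Bollob\'as and Riordan~\cite{BRbp,BRsimple} on $\mathcal G(n,p)$. We use two classical facts, both stated below: the hitting time theorem (see~\cite{HK}) and Selivanov's version of Cayley's formula~\cite{Sel}. Our calculation~\eqref{eq:dist} adapts that of Meir and Moon~\cite{MM} for distances in random trees. No result of~\cite{CFDK} is used.

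\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The necessity of (A) and (B) is proved in Section~\ref{sec:nec}, independently of the rest. Until then we assume $\lambda\to\infty$, (A) and (B), and take $n$ large. In particular,
\begin{equation}\label{eq:s0}
1\le s_0\sim\delta^{-1}\log\lambda=O(\eps^{-2}\log\lambda)=o(n).
\end{equation}
Implicit constants may depend on $k$, $j$ and the constant in (B). For an integer $s\ge1$ we always write $t=cs+1$, and we define
\[
\mu_s=N\,\frac{t^{s-2}}{s!}\,(Dp)^s(1-p)^{tD-s},\qquad M(x)=\sum_{s\ge x}s\mu_s .
\]
The proof rests on the fact that the same numbers $\mu_s$ give an upper bound for all components and a lower bound for hypertrees.

\begin{lem}\label{lem:upper}
For every integer $x\ge1$, the expected number of edges of $\cH$ in components of size at least $x$ is at most $M(x)$.
\end{lem}

\begin{lem}\label{lem:lower}
There is $\eta=\eta(n)\ge0$ with $\eta=O(s_0/n+\lambda^{-1}\log^2\lambda)$ such that, for all $1\le s\le2s_0$, the expected number of hypertree components of size $s$ in $\cH$ is at least $(1-\eta)\mu_s$.
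\end{lem}

These lemmas are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. To apply them we need the order of $M(x)$. Let $\kappa=(1+\delta)^{5/2}$, a factor that is bounded when $\eps$ is bounded away from $1$.

\begin{lem}\label{lem:tail}
Uniformly for integers $x\in[s_0/2,2s_0]$, we have $M(x)=\Theta\big(s_0\,\kappa\,e^{-\delta(x-s_0)}\big)$.
\end{lem}

\begin{proof}
Define $\delta'$ by $e^{-\delta'}=e(1-\eps)(1-p)^{cD-1}$, so that $\delta'=\delta+O(p)$. Stirling's formula gives $s\mu_s=\Theta(Ns^{-3/2}e^{-\delta's})$ uniformly for $s\ge1$. By~\eqref{eq:s0} we have $ps_0\to0$ and $\delta s_0\to\infty$, so $\delta'\sim\delta$ and $\delta'x=\delta x+o(1)$. Bounding $M(x)$ above by a geometric series, and below by its terms with $s\le x+1/\delta$, we obtain
\[
M(x)=\Theta\big((1+1/\delta)Nx^{-3/2}e^{-\delta x}\big).
\]
By (B), $Ne^{-\delta s_0}=\Theta(\eps^{-3}(\delta s_0)^{5/2})$. Finally $(1+1/\delta)\eps^{-3}\delta^{5/2}=(1+\delta)(\delta/\eps^2)^{3/2}=\Theta(\kappa)$, because $\delta/\eps^2=\Theta(1+\delta)$ on $(0,1)$.
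\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
First note that $\eta\kappa\to0$. This is clear when $\delta\le1$, while for $\delta>1$ we have $\eta=O(n^{-1}\log^2n)$ and $\delta\le\delta s_0=O(\log n)$. Let $\omega\to\infty$ so slowly that $\omega=o(\log\lambda)$ and $\eta\kappa e^\omega\to0$, and set
\[
h=\lfloor\omega/\delta\rfloor=o(s_0),\qquad a=s_0-h,\qquad b=s_0+h .
\]
The number $y=\delta(h+1)$ is at least $\max\{\delta,\omega\}$. Hence $\kappa e^{\delta h}\ge(1+\delta)(1+\delta h)\ge y\to\infty$ and $\kappa e^{-y}\le(1+y)^{5/2}e^{-y}\to0$. Lemma~\ref{lem:tail} therefore gives
\begin{equation}\label{eq:window}
M(a)/s_0\to\infty,\qquad M(b+1)=o(s_0),\qquad \eta M(a)=o(s_0).
\end{equation}

Call a component \emph{large} if its size is at least $a$, and \emph{good} if it is a hypertree with size in $[a,b]$. Let $Z$ be the number of edges in good components, and $Z'$ the number of edges in all other large components. By Lemmas~\ref{lem:upper} and~\ref{lem:lower} and~\eqref{eq:window},
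\[
\EX Z+\EX Z'\le M(a),\qquad \EX Z\ge(1-\eta)\big(M(a)-M(b+1)\big)=M(a)-o(s_0).
\]
Thus $\EX Z\sim M(a)$ and $\EX Z'=o(a)$. Since $Z'$ is either zero or at least $a$, Markov's inequality shows that whp every large component is good.

Next, fix a hypertree $C$ with size in $[a,b]$ and condition on its being a component. Then $\cH-C$ is distributed as a fresh copy of $\cH$ from which all edges containing a $j$-set of $C$ have been deleted. Deleting edges cannot increase the number of edges in large components. So by Lemma~\ref{lem:upper} the conditional expectation of $Z$ is at most $b+M(a)$. Summing over $C$,
\[
\EX(Z^2)\le\big(b+M(a)\big)\EX Z=(1+o(1))(\EX Z)^2 .
\]
By Chebyshev's inequality and~\eqref{eq:window}, whp $Z\ge M(a)/2\ge mb$, so there are at least $m$ good components. Hence whp $\cL_1,\dots,\cL_m$ are large, and therefore good: they are hypertrees with $|\delta L_i-\delta s_0|\le\omega$. As $\omega$ may grow arbitrarily slowly, (S) follows.
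\end{proof}

\section{Upper bound: Proof of Lemma~\ref{lem:upper}}\label{sec:upper}

We use the \emph{hitting time theorem}~\cite{HK}: if a random walk $(S_i)$ starts at an integer $r\ge1$ and has independent, identically distributed integer steps that are at least $-1$, then the first time $\tau$ at which it hits $0$ satisfies $\Pr(\tau=i)=\frac ri\Pr(S_i=0)$ for every $i\ge1$.

Fix a $k$-set $K$, condition on its being an edge, and explore its component as follows. Start with a queue holding the $c+1$ many $j$-subsets of $K$. In each step, remove a $j$-set from the queue and examine all $k$-sets containing it whose status is still unknown. For each edge found, append those of its $j$-subsets that have never been in the queue; there are at most $c$ of them.

Each step examines at most $D$ many $k$-sets. By adding dummy trials, also after the search has ended, we obtain independent $\Bin(D,p)$ variables $X_1,X_2,\dots$ such that step $i$ finds at most $X_i$ edges. While the search runs, the length of the queue after step $i$ is at most
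\[
S_i=c+1+(cX_1-1)+\dots+(cX_i-1).
\]
This walk has drift $-\eps$, so its hitting time $\tau$ of $0$ is almost surely finite. The search ends by time $\tau$, so the component has size at most $\sigma=1+X_1+\dots+X_\tau$. The equation $S_\tau=0$ says that $\tau=c\sigma+1$. Hence
\[
\Pr(\sigma=s)=\Pr(\tau=t)=\frac{c+1}t\Pr\big(\Bin(tD,p)=s-1\big)\le\frac{c+1}t\cdot\frac{(tDp)^{s-1}}{(s-1)!}(1-p)^{tD-s}.
\]
The expected number of edges of $\cH$ is $\binom nkp=NDp/(c+1)$, and its product with the right-hand side is $s\mu_s$. Summing over $s\ge x$ proves the lemma.\qed

\section{Lower bound: Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

Fix $1\le s\le2s_0$, so that $t=o(n)$. We count hypertrees by labelling abstract trees with $j$-sets at random.

\subsection{Shapes and labellings}

Call the elements of $[t]$ \emph{nodes}, and sets of $c+1$ nodes \emph{blocks}. A family of blocks is a \emph{forest} if the bipartite membership graph between all nodes and these blocks is acyclic. It is a \emph{shape} if this graph is a tree, in which case it has $s$ blocks.

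Suppose that $r=t-cq\ge1$ nodes are prescribed as roots. Selivanov's formula (\cite{Sel}; see also \cite[Lemma~6.1]{BRcount}) states that the number of forests with $q$ blocks and exactly one root in each tree is
\begin{equation}\label{eq:forest}
\frac{(cq)!}{q!\,c!^q}\cdot r\,t^{q-1}.
\end{equation}
(Each block consists of a parent node, nearest the root, and a group of $c$ further nodes. The first factor counts the partitions of the non-roots into groups. The second counts the choices of parents by their Pr\"ufer code, a sequence of $q$ nodes ending in a root.) In particular, the number of shapes is $(t-1)!\,t^{s-1}/(s!\,c!^s)$.

A \emph{labelling} of a shape assigns a $j$-set to each node in such a way that every block is mapped bijectively onto the $j$-subsets of some $k$-set. Different nodes need not otherwise have different labels. Working outwards from node $1$, we have $N$ choices for the first label and $Dc!$ choices at each block. So every shape has $N(Dc!)^s$ labellings.

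Let $\rho$ be the probability that a uniformly random labelling of a uniformly random shape is injective. A shape with an injective labelling is the same thing as a hypertree of size $s$ on $[n]$ whose $j$-sets are numbered $1,\dots,t$. The number of hypertrees of size $s$ is therefore
\[
\frac1{t!}\cdot\frac{(t-1)!\,t^{s-1}}{s!\,c!^s}\cdot N(Dc!)^s\rho=\rho\,N\frac{t^{s-2}}{s!}D^s .
\]
Such a hypertree is a component of $\cH$ exactly when its edges are present and all other $k$-sets containing one of its $j$-sets are absent. Suppose that, for every hypertree of size $s$, at most $tD-Y$ many $k$-sets contain one of its $j$-sets, where $Y\ge0$. We may always take $Y=0$. Then the expected number of hypertree components of size $s$ is at least
\begin{equation}\label{eq:rho}
\rho\,N\frac{t^{s-2}}{s!}D^s\cdot p^s(1-p)^{tD-Y-s}\ge\rho\,e^{pY}\mu_s .
\end{equation}
It remains to show that $\rho\,e^{pY}\ge1-\eta$.

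\subsection{The case $j\ge2$}

We take $Y=0$. By symmetry, $1-\rho$ is at most $\binom t2$ times the probability that nodes $1$ and $2$ have the same label. We condition on their \emph{distance}, the number $d$ of blocks on the path between them.

The blocks of this path cover $r=cd+1$ nodes and can be chosen in $(t-2)!/\big((t-r)!\,(c-1)!^d\big)$ ways. The other $s-d$ blocks form an arbitrary forest rooted at these $r$ nodes. Applying~\eqref{eq:forest} and dividing by the number of shapes, we see that the distance equals $d$ with probability
\begin{equation}\label{eq:dist}
\frac{cd+1}{cs}\cdot\frac{s!}{(s-d)!}\Big(\frac ct\Big)^d\le\frac{2d}s .
\end{equation}

Given the shape, let $J_0,\dots,J_d$ be the labels of node $1$, of the nodes where successive blocks of the path meet, and of node $2$. They form a Markov chain: from $J_i$, choose a uniform $k$-set $K\supset J_i$, and then a uniform $j$-set $J_{i+1}\subset K$ other than $J_i$. Put
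\[
u_i=\Pr(J_i=J_0),\qquad v_i=\Pr(|J_i\cap J_0|=j-1).
\]
In one step, a given vertex outside $J_i$ enters with probability $O(1/n)$, and two given such vertices both enter with probability $O(1/n^2)$. Since $J_{i+1}\ne J_i$, it follows that
\begin{equation}\label{eq:u}
u_{i+1}=O(v_i/n+1/n^2).
\end{equation}
In particular, $u_i=O(1/n)$ for $i\ge1$.

If $|J_{i+1}\cap J_0|=j-1$, then either $J_i=J_0$, or a vertex of $J_0\setminus J_i$ enters, or $J_i\cap J_0$ is a $(j-1)$-set and equals $J_i\cap J_{i+1}$. The $j$ subsets of $J_i$ of size $j-1$ are equally likely to be $J_i\cap J_{i+1}$, so the last event has probability at most $v_i/j\le v_i/2$. Thus $v_{i+1}\le v_i/2+O(1/n)$ for $i\ge1$, and so $v_i=O(2^{-i}+1/n)$ for all $i$. Now~\eqref{eq:u} gives $u_d=O(2^{-d}/n+1/n^2)$. Averaging over $d$ and using~\eqref{eq:dist},
\[
1-\rho\le\binom t2\cdot O\Big(\frac1{n^2}+\sum_{d\ge1}\frac{2d}s\cdot\frac{2^{-d}}n\Big)=O\Big(\frac{s^2}{n^2}+\frac sn\Big)=O\Big(\frac{s_0}n\Big).
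\]

\subsection{The case $j=1$}

Here $c=k-1$, and both factors in $\rho\,e^{pY}$ can be estimated directly. Every injection $[t]\to[n]$ is a labelling, and a shape has at most $n^t$ labellings. Hence
\[
\rho\ge\prod_{i<t}\Big(1-\frac in\Big)=\exp\Big(-\frac1n\binom t2-O\Big(\frac{t^3}{n^2}\Big)\Big).
\]
Let $tD-Y$ be the exact number of $k$-sets that meet a given set of $t$ vertices. By the Bonferroni inequalities, $Y\ge\binom t2\binom{n-2}{k-2}-O(t^3n^{k-3})$. As $p\binom{n-2}{k-2}=(1-\eps)/(n-1)$, the quadratic terms nearly cancel:
\[
\rho\,e^{pY}\ge\exp\Big(-\frac\eps n\binom t2-O\Big(\frac{t^3}{n^2}\Big)\Big)\ge1-O\Big(\frac{\log^2\lambda}\lambda\Big).
\]
The last step uses $t=O(\eps^{-2}\log\lambda)$ and $\lambda=\eps^3n$. Together with~\eqref{eq:rho}, the two cases prove Lemma~\ref{lem:lower}, and with it that (A) and (B) imply (S).\qed

\section{Necessity of the conditions}\label{sec:nec}

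We show by a switching argument that the largest component cannot whp be a hypertree of size $\Omega(n)$.

\begin{lem}\label{lem:switch}
Uniformly for $0<\eps\le1/2$ and $x\ge2$,
\[
\Pr(\cL_1\text{ is a hypertree and }L_1\ge x)\le O(n/x)\cdot\Pr(\cL_1\text{ is not a hypertree}).
\]
\end{lem}

\begin{proof}
Let $H$ be a hypergraph whose largest component $C$ is a hypertree of size at least $x$. Call a $k$-set $K$ a \emph{chord} of $C$ if $K\supseteq J_1\cup J_2$ for some path $J_1K_1JK_2J_2$ in the incidence tree of $C$, where $K_1$ and $K_2$ are edges. Then $K$, $K_1$ and $K_2$ span a cycle, so $K\notin H$. The largest component of $H+K$ is the one containing $C$ and $K$, and it is not a hypertree. Also $\Pr(\cH=H+K)\ge p\Pr(\cH=H)$.

We first count chords. At least $x-1$ pairs $\{K_1,K_2\}$ of edges of $C$ share a $j$-set $J$, and $K_1\cap K_2=J$ because $C$ is a hypertree. For each pair, choose $w\in J$ and $w_i\in K_i\setminus J$, and let $J_i=(J\setminus\{w\})\cup\{w_i\}$ for $i=1,2$. The $(j+1)$-set $J_1\cup J_2$ lies in $\binom{n-j-1}{k-j-1}$ chords. Paths in a tree are determined by their ends, so each chord arises from at most $\binom{c+1}2$ pairs. Thus $C$ has $\Omega(xn^{k-j-1})$ chords. Since $pn^{k-j-1}=\Theta(1/n)$, the lemma follows by double counting once we show that each hypergraph $H'$ arises as $H+K$ in $O(1)$ ways.

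Let $\cF$ be the set of edges $K$ by which $H'$ arises, and let $C_K$ be the hypertree $\cL_1(H'-K)$. Removing $K$ splits $C'=\cL_1(H')$ into at most $c+1$ components, so $|C'|\le(c+2)|C_K|$.

Suppose that $K,K'\in\cF$ are distinct and that $C_K$ and $C_{K'}$ share an edge. The connected family $C_{K'}\cup\{K'\}$ spans a cycle. It must contain $K$, since otherwise it would lie inside the hypertree $C_K$. So $K\in C_{K'}$. Fix edges $K_1,K_2$ witnessing that $K$ is a chord of $C_K$. Then $K'\in\{K_1,K_2\}$, since otherwise $K$, $K_1$ and $K_2$ would all lie in the hypertree $C_{K'}$. It follows that each edge of $C'$ lies in $C_K$ for at most three $K\in\cF$, and hence $|\cF|\le3(c+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Assume that $\lambda\to\infty$ and that (S) holds. Then (B) holds because $L_1$ is an integer.

If (A) fails, pass to a subsequence on which $\eps^2n=O(\log n)$. On it $\eps\to0$ and $\delta\sim\eps^2/2$, and $\lambda\to\infty$ forces $j\ge2$. We claim that $x=\frac12\delta^{-1}\log\lambda$ is $\Omega(n)$. This is clear if $\eps\le n^{-1/2}$. Otherwise $\lambda=\Omega(\sqrt n)$, so $\log\lambda=\Omega(\log n)$, while $\delta^{-1}=\Omega(n/\log n)$. By (S), whp $\cL_1$ is a hypertree of size at least $x$. Lemma~\ref{lem:switch} now gives $1-o(1)\le o(1)$, a contradiction.
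\end{proof}

\section{Concluding remarks}

\subsection{The order of the largest components}

A hypertree of size $s$ contains $cs+1$ many $j$-sets. So whenever (S) holds, whp $\cL_i$ contains exactly $cL_i+1$ many $j$-sets, and Theorem~\ref{thm:main} determines this number as well.

\subsection{Beyond hypertrees}

When (A) fails, statement (S) is false, but one can still ask about its size formula alone. The upper bound survives throughout~\eqref{eq:old}, given (B). Indeed, the proof of Lemma~\ref{lem:upper} does not use (A), and that of Lemma~\ref{lem:tail} uses it only through $ps_0\to0$, which also follows from~\eqref{eq:old}. Hence $\Pr(L_1>b)\le M(b+1)/(b+1)\to0$.

We do not prove a matching lower bound in that range. Heuristically, short cycles reduce the mean offspring of the search process by $\Theta(1/n)$, and so change $\delta$ by $\Theta(\eps/n)$. This suggests that the size formula persists while $\lambda\to\infty$ and $\eps n/\log n\to\infty$, and that closer to criticality the value $1/(cD)$ needs a correction.

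\begin{thebibliography}{99}

\bibitem{Bol}
B.~Bollob\'as.
\newblock The evolution of random graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 286:257--274, 1984.

\bibitem{BRbp}
B.~Bollob\'as and O.~Riordan.
\newblock Random graphs and branching processes.
\newblock In {\em Handbook of Large-Scale Random Networks}, Bolyai Soc. Math. Stud.~18, pages 15--115. Springer, 2009.

\bibitem{BRsimple}
B.~Bollob\'as and O.~Riordan.
\newblock A simple branching process approach to the phase transition in $G_{n,p}$.
\newblock {\em Electron. J. Combin.}, 19(4):P21, 2012.

\bibitem{BRcount}
B.~Bollob\'as and O.~Riordan.
\newblock Counting connected hypergraphs via the probabilistic method.
\newblock {\em Combin. Probab. Comput.}, 25:21--75, 2016. arXiv:1404.5887.

\bibitem{BRmart}
B.~Bollob\'as and O.~Riordan.
\newblock Exploring hypergraphs with martingales.
\newblock {\em Random Structures \& Algorithms}, 50:325--352, 2017.

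\bibitem{CFDK}
O.~Cooley, W.~Fang, N.~Del Giudice, and M.~Kang.
\newblock Subcritical random hypergraphs, high-order components, and hypertrees.
\newblock arXiv:1810.08107, October 2018.

\bibitem{CKK}
O.~Cooley, M.~Kang, and C.~Koch.
\newblock The size of the giant high-order component in random hypergraphs.
\newblock {\em Random Structures \& Algorithms}, 53:238--288, 2018.

\bibitem{CKKshort}
O.~Cooley, M.~Kang, and C.~Koch.
\newblock The size of the giant component in random hypergraphs: a short proof.
\newblock {\em Electron. J. Combin.}, 26(3):P3.6, 2019.

\bibitem{CKP}
O.~Cooley, M.~Kang, and Y.~Person.
\newblock Largest components in random hypergraphs.
\newblock {\em Combin. Probab. Comput.}, 2018. arXiv:1412.6366.

\bibitem{DK}
S.~Dhara and T.~Kang.
\newblock Giants through higher-order paths in random simplicial complexes.
\newblock arXiv:2605.03151, 2026.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
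\newblock On the evolution of random graphs.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:17--61, 1960.

\bibitem{HK}
R.~van der Hofstad and M.~Keane.
\newblock An elementary proof of the hitting time theorem.
\newblock {\em Amer. Math. Monthly}, 115:753--756, 2008.

\bibitem{KL}
M.~Karo\'nski and T.~{\L}uczak.
\newblock The phase transition in a random hypergraph.
\newblock {\em J. Comput. Appl. Math.}, 142:125--135, 2002.

\bibitem{Luc}
T.~{\L}uczak.
\newblock Component behavior near the critical point of the random graph process.
\newblock {\em Random Structures \& Algorithms}, 1:287--310, 1990.

\bibitem{MM}
A.~Meir and J.~W. Moon.
\newblock The distance between points in random trees.
\newblock {\em J. Combin. Theory}, 8:99--103, 1970.

\bibitem{SS}
J.~Schmidt-Pruzan and E.~Shamir.
\newblock Component structure in the evolution of random hypergraphs.
\newblock {\em Combinatorica}, 5:81--94, 1985.

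\bibitem{Sel}
B.~I. Selivanov.
\newblock Enumeration of homogeneous hypergraphs with a simple cycle structure (in Russian).
\newblock {\em Kombinatorny\u{\i} Analiz}, 2:60--67, 1972.

\end{thebibliography}

\end{document}
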